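\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\hb}{\widehat\beta}
\newcommand{\te}{\widetilde\eta}
\newcommand{\Op}{O_\prec}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1: #2.}\ }

\title{Single-fit inference for the realized concordance of a Cox model\\ with many predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

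\begin{document}
\maketitle

\begin{abstract}
A fitted Cox model is usually judged by its concordance on new patients, and this number often has to be estimated from the training sample. With many predictors, apparent concordance is optimistic, and the usual standard error of cross-validated concordance ignores dependence of leading order. In this article, we construct confidence intervals for the realized concordance of a ridge Cox fit when the number of predictors is proportional to, and may exceed, the sample size $n$. The predictors may have any sub-Gaussian distribution, hazards need not be proportional, and censoring may be informative. We show that a closed-form adjustment of the fitted scores reproduces all leave-one-out scores up to $n^{-1+\epsilon}$, although patients share risk sets. We then prove a studentized normal approximation with polynomial error for smooth losses, including the Brier loss with the Breslow baseline. We prove the same for Harrell's index under a continuity condition, which one continuous predictor with a nonvanishing fitted coefficient can supply. The variance equals that of an independent validation sample plus an explicit nonnegative term, and both parts are estimated from the one fit. For the ridge penalty, this answers a question of Park and Lee (2026).
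\end{abstract}

\noindent\textbf{Keywords.}\ Censoring; Concordance index; Cox regression; Cross-validation; Prediction error; Stein's method.

\section{Introduction}

Clinical prediction models for censored outcomes are most often fitted by Cox regression \citep{cox} and summarized by Harrell's concordance index \citep{harrell}. A user of such a model needs its realized concordance, which is the concordance of this particular fit among new patients, together with a measure of uncertainty. When no validation cohort is available, a common approach computes the index from cross-validated risk scores \citep{dai} and attaches the standard error that would apply to an independent sample.

However, each cross-validated score depends on the outcomes of other patients. For additive losses, this dependence is negligible if deleting one patient changes the loss of another by $o(n^{-1/2})$ \citep{bayle,austern}. When the number $p$ of predictors is proportional to $n$, the change has order $n^{-1/2}$. \citet{sun} found in simulations that standard cross-validation intervals undercover for penalized Cox models, and they adapted the nested cross-validation of \citet{bates} as a remedy. \citet{massa} derived a single-fit estimate of concordance by the nonrigorous replica method, for independent Gaussian predictors. To our knowledge, no interval for realized concordance has been proved valid in proportional dimensions.

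In this article, we give such an interval for the ridge Cox fit. It requires one fit and no resampling, and its validity does not rest on a model for the event times or the censoring.

Earlier inference results in this regime concern smooth additive losses in correctly specified models. \citet{park} obtained single-fit intervals for the realized Brier and log losses of unpenalized logistic regression. Their predictors are Gaussian, or have non-Gaussian coordinates of which only finitely many carry signal. For the area under the receiver operating characteristic curve (AUC), they proved consistency. They asked for single-fit inference in regularized Cox regression, where censoring and shared risk sets enter. \citet{pintelas} computed the variance of cross-validation in linear models and proved coverage for ridge regression with Gaussian entries or smooth images of them. Three features separate our problem from these. The partial likelihood is not a sum over patients, and its weights $e^{x^\top\beta}$ are unbounded. The design has no Gaussian or product structure, so scalar state equations are unavailable. Finally, concordance is a discontinuous function of pairs of scores.

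We obtain three results. First, we show that an explicit formula, in which the Breslow baseline is held fixed, gives every leave-one-out score up to $n^{-1+\epsilon}$ (Theorem~\ref{thm:scores}). One-step approximations for the Cox model go back to \citet{verweij} and \citet{meijer}, and \citet{rad} justified them in high dimensions for additive objectives. Higher-order corrections for additive objectives appear in \citet{giordano}, \citet{wilson}, and \citet{zou}. Our proof extends the leave-one-out analysis of \citet{elkaroui} and \citet{sur} to shared risk sets.

Second, for smooth losses we prove a studentized normal approximation with error $n^{-1/8+\epsilon}$ for every sub-Gaussian design (Theorem~\ref{thm:smooth}). The variance omitted by the usual standard error is at least the squared linearized optimism divided by the dimension ratio (Proposition~\ref{prop:inflation}). We use the covariance identity of \citet{kumar} and Stein's method, in a form related to that of \citet{last} for Skorohod integrals.

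Third, and principally, we prove asymptotically exact coverage for realized concordance (Theorem~\ref{thm:main}). Stability bounds alone do not suffice here. One patient moves the score of another by about $n^{-1/2}$, and a fraction $n^{-1/2}$ of all pairs of scores lie that close together. The resulting bound on the remainder is as large as the statistic itself. We obtain the missing cancellation by translating the predictors of one patient. This shows that the leave-one-out empirical process has Brownian-size increments in integrated mean square, even far below the scale $n^{-1/2}$.

Section~\ref{sec:model} defines the fit, the targets, and the assumptions. Section~\ref{sec:scores} gives the score adjustment. Sections~\ref{sec:smooth} and~\ref{sec:conc} treat smooth losses and concordance, and Section~\ref{sec:disc} discusses limitations. The appendices contain all proofs.

\section{Model}\label{sec:model}

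\subsection{Ridge Cox fit and target performance}

The training sample $\cD$ consists of independent copies $Z_i=(X_i,Y_i)$, $1\le i\le n$, of $Z=(X,Y)$, whose distribution may depend on $n$. Here $X\in\R^p$ and $Y=(T,\Delta)$, where $T$ is the follow-up time and $\Delta\in\{0,1\}$ indicates an observed event. Tied times are allowed. Let $\bX$ be the matrix with rows $X_i^\top$. The ridge Cox fit $\hb$ minimizes
\begin{equation}\label{eq:fit}
F(\beta)=\sum_{k}\Delta_k\{\log S(T_k;\beta)-X_k^\top\beta\}+\frac{n\lambda}2\|\beta\|^2,
\qquad S(t;\beta)=\sum_j\ind\{T_j\ge t\}e^{X_j^\top\beta}.
\end{equation}
The Breslow baseline, weights, and residuals at $\beta$ are
\begin{equation}\label{eq:breslow}
\Lambda(t;\beta)=\sum_k\frac{\Delta_k\ind\{T_k\le t\}}{S(T_k;\beta)},\qquad
w_i(\beta)=e^{X_i^\top\beta}\Lambda(T_i;\beta),\qquad q_i(\beta)=w_i(\beta)-\Delta_i,
\end{equation}
so that $\nabla F(\beta)=\sum_iq_i(\beta)X_i+n\lambda\beta$. We omit the argument when $\beta=\hb$ and write $\eta_i=X_i^\top\hb$. A superscript $(i)$ marks a quantity computed without patient $i$ at the same total penalty $n\lambda$. Thus $\eta_i^{(i)}=X_i^\top\hb^{(i)}$ is the exact leave-one-out score.

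Let $\mu$ be the distribution of $(Y,X^\top\hb)$ for a new patient, given $\cD$, and write $\mu f=\int f\,d\mu$. For a loss $\psi(y,\eta)$, the realized loss is $R_{\rm ext}=\mu\psi$. Primes on a loss denote derivatives in the score $\eta$.

For $y=(t,\delta)$ and $y'=(t',\delta')$, let $\kappa(y,y')=\omega_1(y)\omega_2(y')\ind\{t<t'\}$ with given weights $\omega_1,\omega_2\ge0$. Let $H(u)=\ind\{u>0\}+\frac12\ind\{u=0\}$. For two independent new patients, the realized concordance is
\begin{equation}\label{eq:target}
\cC_{\rm ext}=\pi^{-1}\,\E\bigl[\kappa(Y,Y')H\{(X-X')^\top\hb\}\bigm|\cD\bigr],\qquad \pi=\E\kappa(Y,Y').
\end{equation}
Harrell's index has $\omega_1(y)=\delta$ and $\omega_2=1$. When censoring is independent with a known distribution, other weights give the index of \citet{uno} and the time-dependent AUC. Both $R_{\rm ext}$ and $\cC_{\rm ext}$ are random, and they refer to the fit on all $n$ patients.

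\subsection{Assumptions}

Fix a constant $M\ge1$. All our results are uniform over the distributions and penalties that satisfy the stated assumptions with this $M$.
\begin{itemize}
\item[(A1)] $p\le Mn$, $1/M\le\lambda\le M$, and $\E\exp\{(u^\top X)^2/M^2\}\le2$ for every unit vector $u$.
\item[(A2)] For some $\tau$, we have $\Prob(T\ge\tau)\ge1/M$ and $\Delta=0$ on $\{T\ge\tau\}$. Also $\Prob(\Delta=1)\ge1/M$.
\end{itemize}
Assumption (A1) allows discrete, skewed, and dependent predictors, scale mixtures, and singular covariance matrices. Assumption (A2) says that follow-up ends while a positive fraction of patients is at risk. Otherwise the distribution of $Y$ given $X$ is arbitrary, and the signal may be dense.

For concordance only, we add a continuity condition. Let $\Pi_V$ denote orthogonal projection onto $V$.
\begin{itemize}
\item[(A3)] There is a subspace $V\subseteq\R^p$ such that, for every $v\in V$, the total variation distance between the distributions of $(X+v,Y)$ and $(X,Y)$ is at most $M\|v\|$. Moreover, either (i) $\dim V\ge n/M$, or (ii) $\Prob(\|\Pi_V\hb\|\ge1/M)\ge1/M$.
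\end{itemize}

\begin{remark}[The continuity condition]
Let $V$ be spanned by some continuous predictors. The total variation bound holds if their conditional density given the other predictors has bounded Fisher information in each direction, and the distribution of $Y$ given $X=x$ is Lipschitz in total variation along $V$. A Cox model with coefficients of bounded norm and independent censoring has the second property. Case (i) requires no signal. In case (ii), $V$ may consist of a single predictor such as age, and all other predictors may be discrete. Case (ii) can be checked from the fit, because $\|\Pi_V\hb\|$ concentrates (Lemma~\ref{lem:conc}). Our procedures do not use $V$.

Some such condition is needed. With a single predictor taking values $\pm1$, the target gives half credit to tied pairs, whereas leave-one-out scores order these pairs by their own residuals. This is the known bias of pooled cross-validated AUC \citep{airola}.
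\end{remark}

\section{Leave-one-out scores from one fit}\label{sec:scores}

Deleting a patient removes one residual from the score equation and also alters every risk set that contained the patient. The second effect turns out to change the Breslow baseline by only about $1/n$. We may therefore treat the fit as a Poisson regression with fixed offsets $\log\Lambda(T_i)$.

\medskip
\noindent\begin{minipage}{\linewidth}
\hrule\vspace{3pt}
\textbf{Algorithm 1:} Score adjustment under shared risk sets
\vspace{3pt}\hrule\vspace{4pt}
\textbf{Step 1 (Ridge fit):} Compute $\hb$ from \eqref{eq:fit}, and obtain $\eta_i$, $w_i$, and $q_i$ from \eqref{eq:breslow}.\\[3pt]
\textbf{Step 2 (Score adjustment):} Form $G=(\sum_jw_jX_jX_j^\top+n\lambda I)^{-1}$ and $K=\bX G\bX^\top$. With $g_i=(1-w_iK_{ii})^{-1}$ and $r_i=g_iq_i$, compute
\[
\te_i=\eta_i+r_iK_{ii}-\frac12g_ir_i^2\sum_{j\ne i}w_jK_{ij}^3 .
\]
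\hrule
\end{minipage}
\medskip

Because $\lambda>0$, each $g_i$ is finite and at least one. Given $\hb$, the cost is $O(p^3+np^2+n^2p)$. The term $r_iK_{ii}$ is the usual one-step adjustment. The cubic term is at most $n^{-1/2+\epsilon}$, and we keep it so that the remaining error is negligible for inference.

\begin{theorem}\label{thm:scores}
Assume (A1) and (A2). For all $\epsilon,D>0$ and $n\ge n_0(M,\epsilon,D)$,
\[
\Prob\Bigl\{\max_i|\te_i-\eta_i^{(i)}|>n^{-1+\epsilon}\Bigr\}\le n^{-D}.
\]
\end{theorem}

The proof is in Section~\ref{S:scores}. Consequently, Theorems~\ref{thm:smooth} and~\ref{thm:main} also hold with exact leave-one-out scores in place of $\te_i$.

\section{Inference for smooth realized losses}\label{sec:smooth}

\subsection{Estimation of the loss and its variance}

For a deterministic loss $\psi$, let $\widehat R=n^{-1}\sum_i\psi(Y_i,\te_i)$. Let $\widehat s^2$ be the sample variance of the summands, with divisor $n$. Including patient $j$ in the training sample changes the held-out loss of patient $i$ by about $-\psi'(Y_i,\te_i)g_iK_{ij}r_j$. The covariance of two centered held-out losses is the expected product of their two reciprocal changes. This suggests
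\begin{equation}\label{eq:var}
\widehat\sigma^2=\widehat s^2+\frac1n\sum_{i\ne j}a_ia_jK_{ij}^2,\qquad a_i=g_ir_i\,\psi'(Y_i,\te_i).
\end{equation}
Here and below, a studentized statistic is set to zero if its variance estimate is undefined or not positive. Let $s_n^2=\E\Var_\mu(\psi)$ be the variance per patient in an independent validation sample.

\subsection{Normal approximation}

\begin{theorem}\label{thm:smooth}
Assume (A1), (A2), $|\psi|,|\psi'|,|\psi''|\le M$, and $s_n\ge1/M$. For every $\epsilon>0$ and $n\ge n_0(M,\epsilon)$,
\begin{equation}\label{eq:be}
\sup_x\Bigl|\Prob\Bigl\{\frac{\sqrt n(\widehat R-R_{\rm ext})}{\widehat\sigma}\le x\Bigr\}-\Phi(x)\Bigr|\le n^{-1/8+\epsilon}.
\end{equation}
There is a deterministic $\sigma_n^2$ such that $\E|\widehat\sigma^2-\sigma_n^2|+\E|\widehat s^2-s_n^2|\le n^{-1/4+\epsilon}$.
\end{theorem}

To compare the two variances, define the linearized optimism
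\[
\mathrm{opt}_n=\E\{\psi'(Y_1,\eta_1^{(1)})(\eta_1^{(1)}-\eta_1)\}.
\]
It is the first-order term in the difference between held-out and apparent loss.

\begin{proposition}\label{prop:inflation}
Under the conditions of Theorem~\ref{thm:smooth}, suppose $p\le\gamma n$ for a fixed $\gamma>0$. Then, for a constant $C$ that depends only on $M$,
\[
\mathrm{opt}_n^2/\gamma-o(1)\le\sigma_n^2-s_n^2\le C\gamma+o(1).
\]
\end{proposition}

\begin{remark}[Coverage of the usual interval]
Let $z_u=\Phi^{-1}(u)$. The interval $[\widehat R\pm z_{1-\alpha/2}\widehat s/\sqrt n]$ has coverage $2\Phi(z_{1-\alpha/2}s_n/\sigma_n)-1+o(1)$. It therefore undercovers whenever the linearized optimism stays away from zero. The second term of \eqref{eq:var} plays the role of the rank-one covariance term that \citet{park} found for Gaussian logistic regression.
\end{remark}

Predicted survival probabilities also involve the fitted baseline. For a horizon $t_*<\tau$ and a given weight $0\le\omega\le M$, let
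\[
\psi_\theta(y,\eta)=\omega(y)\bigl[\ind\{t>t_*\}-\exp(-e^{\theta+\eta})\bigr]^2,\qquad \widehat\theta=\log\Lambda(t_*).
\]
With inverse probability of censoring weights, $\mu\psi_{\widehat\theta}$ is the realized Brier loss of the fitted survival probabilities \citep{graf}.

\begin{corollary}\label{cor:brier}
Assume (A1), (A2), $\Prob(\Delta=1,T\le t_*)\ge1/M$, and $\E\Var_\mu(\psi_{\widehat\theta})\ge M^{-2}$. Then \eqref{eq:be} holds when $\widehat R$, $R_{\rm ext}$, and $\widehat\sigma$ are computed with $\psi_{\widehat\theta}$.
\end{corollary}

These three results are proved in Section~\ref{S:smooth}.

\section{Inference for realized concordance}\label{sec:conc}

\subsection{Estimation of the index and its variance}

The point estimate is the ordinary concordance index of the adjusted scores. The variance correction needs the derivative of its influence function, which we estimate with a kernel. Fix an even, infinitely differentiable density $\varphi$ supported on $[-1,1]$ and a number $0<a<1/6$. Let $h=n^{-a}$ and $\varphi_h(u)=\varphi(u/h)/h$.

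\medskip
\noindent\begin{minipage}{\linewidth}
\hrule\vspace{3pt}
\textbf{Algorithm 2:} Confidence interval for realized concordance
\vspace{3pt}\hrule\vspace{4pt}
\textbf{Step 1 (Point estimation):} Run Algorithm~1. With $\kappa_{ij}=\kappa(Y_i,Y_j)$, $H_{ij}=H(\te_i-\te_j)$, and $\widehat\pi=n^{-2}\sum_{i,j}\kappa_{ij}$, compute $\widehat\cC=\sum_{i,j}\kappa_{ij}H_{ij}/\sum_{i,j}\kappa_{ij}$.\\[3pt]
\textbf{Step 2 (Variance estimation):} Compute
\[
\widehat\psi_i=\frac1{n\widehat\pi}\sum_j\{\kappa_{ij}(H_{ij}-\widehat\cC)+\kappa_{ji}(H_{ji}-\widehat\cC)\},\qquad
\widehat\psi_i'=\frac1{n\widehat\pi}\sum_j(\kappa_{ij}-\kappa_{ji})\varphi_h(\te_i-\te_j),
\]
\[
\widehat\sigma_\cC^2=\frac1n\sum_i\widehat\psi_i^2+\frac1n\sum_{i\ne j}\widehat a_i\widehat a_jK_{ij}^2,\qquad \widehat a_i=g_ir_i\widehat\psi_i'.
\]
\textbf{Step 3 (Interval):} Report $I_\cC=[\widehat\cC\pm z_{1-\alpha/2}\widehat\sigma_\cC/\sqrt n]\cap[0,1]$, or $[0,1]$ if $\widehat\pi=0$ or $\widehat\sigma_\cC^2\le0$.
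\vspace{4pt}\hrule
\end{minipage}
\medskip

The first term of $\widehat\sigma_\cC^2$ is the standard variance estimate for a validation sample. Its population version is $s_{\cC,n}^2=\E\Var_\mu(\psi_0)$, where
\begin{equation}\label{eq:psi0}
\psi_0(y,\eta)=\frac1\pi\int\bigl[\kappa(y,y')\{H(\eta-\eta')-\cC_{\rm ext}\}+\kappa(y',y)\{H(\eta'-\eta)-\cC_{\rm ext}\}\bigr]\,d\mu(y',\eta').
\end{equation}

\subsection{Normal approximation and coverage}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), $\omega_1,\omega_2\le M$, $\pi\ge M^{-2}$, and $s_{\cC,n}\ge1/M$. There are $c>0$ and $n_0$, depending only on $M$, $a$, and $\varphi$, such that for $n\ge n_0$,
\[
\sup_x\Bigl|\Prob\Bigl\{\frac{\sqrt n(\widehat\cC-\cC_{\rm ext})}{\widehat\sigma_\cC}\le x\Bigr\}-\Phi(x)\Bigr|\le n^{-c},
\qquad
\bigl|\Prob(\cC_{\rm ext}\in I_\cC)-(1-\alpha)\bigr|\le n^{-c}.
\]
\end{theorem}

The proof is in Section~\ref{S:conc}. For Harrell's index, the conditions on the weights and on $\pi$ follow from (A2). The condition on $s_{\cC,n}$ is the nondegeneracy that a normal interval would also need in an independent validation sample.

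\begin{remark}[Width and undercoverage]
The proof shows that $\widehat\cC-\cC_{\rm ext}$ is first-order equivalent to $\widehat R-R_{\rm ext}$ for the smoothed influence function $\psi$ in \eqref{eq:psi}. The lower bound of Proposition~\ref{prop:inflation} holds for this $\psi$, so the standard variance estimate is too small whenever its linearized optimism does not vanish. The width of $I_\cC$ is $O_P(n^{-1/2})$ in case (ii) of (A3), and $O_P(n^{-1/2+\epsilon})$ for every $\epsilon>0$ in case (i).
\end{remark}

\begin{remark}[Selection among fits]
Suppose each of $k$ prespecified penalties or predictor sets satisfies Theorem~\ref{thm:main}. With $z_{1-\alpha/(2k)}$ in place of $z_{1-\alpha/2}$, the $k$ intervals cover simultaneously with probability at least $1-\alpha-kn^{-c}$. The same bound then holds for a fit selected from this list by any rule.
\end{remark}

\section{Discussion}\label{sec:disc}

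We have shown that one ridge Cox fit supports valid inference on its own concordance and Brier loss in proportional dimensions. Shared risk sets contribute no separate term to the score adjustment or to the variance. The dependence that matters is the reciprocal influence between pairs of patients, and the matrix $K$ records it without any model for the predictors.

Several problems remain. Our proofs use a deterministic quadratic penalty that is bounded away from zero. They do not cover the lasso, unpenalized coefficients, or tuning over a continuum. Censoring weights, which Harrell's index does not need, are treated as known. Concordance for purely discrete designs is not covered, although Theorem~\ref{thm:smooth} applies to such designs. We have not optimized the exponents or studied finite-sample coverage numerically.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
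\setcounter{lemma}{0}\renewcommand{\thelemma}{S\arabic{lemma}}
\setcounter{proposition}{0}\renewcommand{\theproposition}{S\arabic{proposition}}
\section*{Appendices}

Section~\ref{S:stab} establishes stability of the fit and proves Theorem~\ref{thm:scores}. Section~\ref{S:smooth} treats smooth losses, and Section~\ref{S:conc} proves Theorem~\ref{thm:main}. Assumptions (A1) and (A2) hold throughout.

\section{Stability of the Cox fit}\label{S:stab}

\subsection{Notation and bounds on the fitted scores}

Constants $c,C>0$ depend only on $M$, and also on $a$ and $\varphi$ in Section~\ref{S:conc}. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. An event is \emph{overwhelming} if its complement has probability at most $n^{-D}$ for each fixed $D$ and all large $n$. As in \citet{eky}, we write $U\prec U'$ or $U=\Op(U')$ if $\{\|U\|\le n^\epsilon U'\}$ is overwhelming for each $\epsilon>0$. For deterministic quantities, this is an inequality up to a factor $n^\epsilon$. All such bounds are uniform in the patient indices, so they hold simultaneously by a union bound.

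We use two facts repeatedly. First, if a matrix or Hilbert--Schmidt operator $B$ is independent of $X_i$, then
\begin{equation}\label{eq:indep}
\|BX_i\|\prec\|B\|_F.
\end{equation}
Indeed, (A1) and Minkowski's inequality bound every conditional $L^k$ norm of $\|BX_i\|^2$ by $C_k\|B\|_F^2$. Second, if $U\prec b_n$ for a deterministic $b_n\ge n^{-C}$ and $\E U^2\le n^C$, then $\E|U|\prec b_n$. The required moment bounds follow from the deterministic inequalities
\begin{equation}\label{eq:crude}
\|\hb\|^2\le2M\log n,\qquad \sum_iw_i=\sum_i\Delta_i\le n,\qquad \|G\|\le\frac Mn,\qquad 1\le g_i\le1+\frac{Mw_i\|X_i\|^2}n .
\end{equation}
The first uses $F(\hb)\le F(0)\le n\log n$, and the last uses the Sherman--Morrison identity. Superscripts $(ij)$ and $(I)$ denote deletion of several patients. The lemmas of this section also apply after deletion of a fixed number of patients, with $M$ doubled.

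Let $\Omega_0$ be the event that $\|\bX\|\le C_0\sqrt n$ and at least $n/(2M)$ patients have $T_j\ge\tau$. For unit $u$, we have $\E\exp(\|\bX u\|^2/M^2)\le2^n$. A $1/2$-net of size $5^p$ and Hoeffding's inequality show that $\Omega_0$ is overwhelming for large $C_0$. On $\Omega_0$, for $\|\beta\|\le C$, the average score of the patients with $T_j\ge\tau$ is bounded. Jensen's inequality then gives
\begin{equation}\label{eq:risk}
S(t;\beta)\ge cn\quad(t\le\tau),\qquad \sup_t\Lambda(t;\beta)\le C.
\end{equation}
This remains true after deletion of any set $I$ of $m\le n/(4M)$ patients.

Put $B_n=(\log n)^{3/4}$, so that $e^{CB_n}\prec1$. Suppose in addition that $\|\bX\beta\|_\infty\le2B_n$. Deleting $I$ changes each $S(t;\beta)$ by at most $me^{2B_n}$ and removes at most $m$ terms of $\Lambda$. Each remaining $q_j(\beta)$ therefore changes by at most $Ce^{4B_n}m/n$, and
\begin{equation}\label{eq:del}
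\Bigl\|\nabla F(\beta)-\nabla F^{(I)}(\beta)-\sum_{i\in I}q_i(\beta)X_i\Bigr\|\le Ce^{4B_n}m .
\end{equation}

\begin{lemma}\label{lem:apriori}
On $\Omega_0$, we have $\|\hb\|+\|K\|\le C$. The events $\Omega=\Omega_0\cap\{\max_i|\eta_i|\le2B_n\}$ and $\{\max_i(\eta_i-\eta_i^{(i)})\le C\}$ are overwhelming. On $\Omega$, all of $w_i,|q_i|,g_i,|r_i|$ are at most $e^{CB_n}$.
\end{lemma}

\begin{proof}
\step1{A path of fits}
For $s\in[0,1]$, multiply the partial likelihood in \eqref{eq:fit} by $s$, and let $\beta_s$ be the minimizer. Each objective is $n\lambda$-strongly convex. On $\Omega_0$ we have $|q_j(0)|\le C$, so $\|\beta_s\|\le\|\bX^\top q(0)\|/(n\lambda)\le C$. Because $\|q(\beta)\|\le2n$ for all $\beta$, we also have $\|\beta_s-\beta_{s'}\|\le C\sqrt n|s-s'|$. The same bounds hold for $\beta_s^{(i)}$, which is independent of $X_i$. By (A1) and a grid of mesh $n^{-2}$, the event
\[
\Omega_0\cap\Bigl\{\sup_s\max_i|X_i^\top\beta_s^{(i)}|\le B_n\Bigr\}
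\]
is overwhelming. We work on this event.

\step2{A self-improving bound}
Suppose $\|\bX\beta_s\|_\infty\le2B_n$. By \eqref{eq:del}, the objective without patient $i$ has gradient $-sq_i(\beta_s)X_i+O(e^{4B_n})$ at $\beta_s$. Its average Hessian between $\beta_s^{(i)}$ and $\beta_s$ is at least $n\lambda I$. Hence
\[
X_i^\top\beta_s=X_i^\top\beta_s^{(i)}-\theta q_i(\beta_s)+O(e^{4B_n}n^{-1/2}),\qquad0\le\theta\le C .
\]
Since $q_i\ge-1$, we get $X_i^\top\beta_s\le X_i^\top\beta_s^{(i)}+C$. If $X_i^\top\beta_s\le0$, then $q_i(\beta_s)\le C$ by \eqref{eq:risk}, so $X_i^\top\beta_s\ge-B_n-C$. Thus $\|\bX\beta_s\|_\infty\le B_n+C<2B_n$. The path is continuous and starts at zero, so these bounds hold at $s=1$. The remaining claims follow from \eqref{eq:crude} and \eqref{eq:risk}.
\end{proof}

\subsection{Deletion of one and two patients}\label{S:scores}

Let $d_i=\hb-\hb^{(i)}$ and $S_1^{(i)}(t)=\sum_{j\ne i}\ind\{T_j\ge t\}\exp(\eta_j^{(i)})X_j$. As $t$ varies, the latter takes at most $n$ values. They do not involve patient $i$, and each has norm $\Op(n)$.

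\begin{lemma}\label{lem:loo}
For $i\ne j$,
\begin{gather}
d_i=-q_iG^{(i)}X_i+\Op(n^{-1})=-r_iGX_i+\Op(n^{-1}),\qquad G^{(i)}X_i=g_iGX_i+\Op(n^{-1}),\label{eq:rep}\\
\|d_i\|+|X_j^\top d_i|+|K_{ij}|+|r_j-r_j^{(i)}|\prec n^{-1/2},\qquad \|d_i-d_i^{(j)}\|\prec n^{-1}.\label{eq:small}
\end{gather}
\end{lemma}

\begin{proof}
\step1{The risk sets}
Let $d$ be any vector of the form $-q_iG^{(i)}X_i+\Op(n^{-1})$, and put $u_j=X_j^\top d$. By \eqref{eq:indep},
\[
\max_{j\ne i}|u_j|\prec n^{-1/2},\qquad \sup_t|S_1^{(i)}(t)^\top d|\prec1 .
\]
Expanding the exponential gives, uniformly in $t$,
\begin{equation}\label{eq:Schange}
S^{(i)}(t;\hb^{(i)}+d)-S^{(i)}(t)=S_1^{(i)}(t)^\top d+\Op\Bigl(\sum_{j\ne i}u_j^2\Bigr)\prec1 .
\end{equation}
By \eqref{eq:risk}, the baseline changes by $\Op(n^{-1})$. Hence
\[
q_j^{(i)}(\hb^{(i)}+d)=q_j^{(i)}+w_j^{(i)}u_j+\Op(n^{-1}).
\]

\step2{The coefficients}
Take $d=-q_iG^{(i)}X_i$. Step~1 and $\|\bX\|\le C\sqrt n$ give
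\[
\nabla F^{(i)}(\hb^{(i)}+d)=(G^{(i)})^{-1}d+\Op(1)=-q_iX_i+\Op(1).
\]
By \eqref{eq:del}, also $\nabla F^{(i)}(\hb)=-q_iX_i+\Op(1)$. Strong convexity gives the first equality in \eqref{eq:rep}. Step~1 now applies to $d=d_i$, so $|X_j^\top d_i|\prec n^{-1/2}$. Adding the term $e^{\eta_i}\prec1$ to \eqref{eq:Schange} gives $S(t)-S^{(i)}(t)\prec1$. Therefore
\begin{equation}\label{eq:jumps}
\Lambda(t)-\Lambda^{(i)}(t)=\sum_k\delta_k\ind\{T_k\le t\},\qquad \delta_i\prec n^{-1},\qquad \delta_k\prec n^{-2}\quad(k\ne i).
\end{equation}
In particular, $w_j-w_j^{(i)}=q_j-q_j^{(i)}\prec n^{-1/2}$.

\step3{The inverse matrices}
By Step~2,
\begin{equation}\label{eq:hess}
G^{-1}=(G^{(i)})^{-1}+w_iX_iX_i^\top+E,\qquad\|E\|\prec\sqrt n .
\end{equation}
Let $\ell_i=X_i^\top G^{(i)}X_i\prec1$. Multiply \eqref{eq:hess} by $G$ on the left and by $G^{(i)}X_i$ on the right. This gives $G^{(i)}X_i=(1+w_i\ell_i)GX_i+\Op(n^{-1})$. The inner product with $X_i$ yields $g_i=1+w_i\ell_i+\Op(n^{-1/2})$, and the rest of \eqref{eq:rep} follows. The inner product with $X_j$ and \eqref{eq:indep} yield $K_{ij}\prec n^{-1/2}$.

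\step4{Two deletions}
Apply \eqref{eq:hess} to the deletion of $j$ from the sample without $i$. Since $X_j^\top G^{(ij)}X_i\prec n^{-1/2}$,
\[
(G^{(ij)}-G^{(i)})X_i=G^{(i)}(w_j^{(i)}X_jX_j^\top+E)G^{(ij)}X_i\prec n^{-1}.
\]
Together with $q_i-q_i^{(j)}\prec n^{-1/2}$ and \eqref{eq:rep}, this gives $d_i-d_i^{(j)}\prec n^{-1}$. It also gives $\ell_i-\ell_i^{(j)}\prec n^{-1/2}$, and hence $r_i-r_i^{(j)}\prec n^{-1/2}$ by Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scores}]
Fix $i$ and let $u_j=X_j^\top d_i$ for all $j$. For $j\ne i$,
\[
q_j-q_j^{(i)}=w_j(1-e^{-u_j})+\exp(\eta_j^{(i)})\{\Lambda(T_j)-\Lambda^{(i)}(T_j)\}.
\]
Subtract the two score equations and use \eqref{eq:small} and \eqref{eq:jumps}:
\[
G^{-1}d_i=(w_iu_i-q_i)X_i+\sum_{j\ne i}w_j\bigl\{\tfrac12u_j^2+\Op(n^{-3/2})\bigr\}X_j-\sum_k\delta_kS_1^{(i)}(T_k).
\]
Multiply by $X_i^\top G$. By \eqref{eq:rep} and \eqref{eq:indep}, we have $\sup_t|X_i^\top GS_1^{(i)}(t)|\prec1$, so the last sum contributes $\Op(n^{-1})$. Because $K_{ij}\prec n^{-1/2}$,
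\[
u_i/g_i=-q_iK_{ii}+\tfrac12\sum_{j\ne i}w_jK_{ij}u_j^2+\Op(n^{-1}).
\]
By \eqref{eq:rep}, the vector $(u_j+r_iK_{ij})_j$ has norm $\Op(n^{-1/2})$. Replacing $u_j^2$ by $r_i^2K_{ij}^2$ thus costs $\Op(n^{-1})\sum_j|u_j+r_iK_{ij}|\prec n^{-1}$. Since $\eta_i^{(i)}=\eta_i-u_i$, the theorem follows.
\end{proof}

\subsection{Concentration}

Let $\bar\mu=\E\mu$, and let $\mu^{(i)}$ be the analogue of $\mu$ for $\hb^{(i)}$.

\begin{lemma}\label{lem:real}
Let $f(y,\eta)$ be a bounded deterministic function with values in a separable Hilbert space, and suppose $\|f'\|,\|f''\|\le L$. Then $\mu f-\mu^{(i)}f\prec L/n$ and $\E\|\mu f-\bar\mu f\|^2\prec L^2/n$.
\end{lemma}

\begin{proof}
Taylor's formula gives $\mu f-\mu^{(i)}f=Jd_i+O(L\|d_i\|^2)$, where $J=\E\{f'(Y,X^\top\hb^{(i)})X^\top\mid\cD\}$. For a scalar variable $U$, (A1) gives $\|\E UX\|^2\le C\E U^2$. Summing over the coordinates of $f'$ shows that $\|J\|_F\le CL$. Since $JG^{(i)}$ is independent of $X_i$, the first claim follows from \eqref{eq:indep} and \eqref{eq:rep}. The second follows from the Efron--Stein inequality $\E\|\mu f-\bar\mu f\|^2\le\sum_i\E\|\mu f-\mu^{(i)}f\|^2$.
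\end{proof}

Call two samples in $\Omega$ \emph{neighbors} if they differ in at most $m=\lceil\sqrt n\log n\rceil$ patients.

\begin{lemma}\label{lem:conc}
(a) Suppose a real statistic $U$ differs by at most $b_n$ between neighbors. If $\Prob(U\ge x)\ge1/n$, then $\{U\ge x-b_n\}$ is overwhelming. In particular, $|U-\operatorname{median}(U)|\le b_n$ on an overwhelming event.

(b) Uniformly over pairs of neighbors, with primes marking the second sample,
\[
\|\hb-\hb'\|+\sup_t|\Lambda(t)-\Lambda'(t)|\prec n^{-1/4},\qquad
\|\eta-\eta'\|+\|g-g'\|+\|r-r'\|+\|K-K'\|_F\prec n^{1/4}.
\]
\end{lemma}

\begin{proof}
(a) Let $\rho$ be the Hamming distance from $\cD$ to $\Omega\cap\{U\ge x\}$. By the bounded differences inequality \citep{mcd}, $\Prob(|\rho-\E\rho|\ge u)\le2e^{-2u^2/n}$. Since $\Prob(\rho=0)\ge1/(2n)$, we have $\E\rho\le C\sqrt{n\log n}$. Thus $\Omega\cap\{\rho\le m\}$ is overwhelming. For the median, apply this to $U$ and $-U$.

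(b) Let $I$ index the differing patients. By \eqref{eq:del}, $\|\nabla F^{(I)}(\hb)\|\prec\sqrt{mn}$, and the same holds at $\hb'$. Strong convexity of the common objective $F^{(I)}$ gives $\|\hb-\hb'\|\prec\sqrt{m/n}$. The scores indexed by $I$ are at most $2B_n$ in absolute value, so $\|\eta-\eta'\|\prec\sqrt m$. It follows in turn that
\[
\sup_t|S(t)-S'(t)|\prec\sqrt{mn},\qquad \sup_t|\Lambda(t)-\Lambda'(t)|\prec\sqrt{m/n},\qquad \|w-w'\|+\|q-q'\|\prec\sqrt m .
\]
Hence $\|G^{-1}-G'^{-1}\|_F\prec n\sqrt m$ and $\|G-G'\|_F\prec\sqrt m/n$. Because $\|\bX-\bX'\|_F\le C\sqrt{mn}$, we obtain $\|K-K'\|_F\prec\sqrt m$. The bounds for $g$ and $r$ follow from $g_i-g_i'=g_ig_i'(w_iK_{ii}-w_i'K_{ii}')$.
\end{proof}

\section{Normal approximation for smooth losses}\label{S:smooth}

\subsection{A Stein identity for held-out losses}

Let $\widehat\mu$ and $\widetilde\mu$ be the empirical distributions of $(Y_i,\eta_i^{(i)})$ and $(Y_i,\te_i)$. For a statistic $U$, put $D_jU=U-U^{(j)}$. Define
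\[
\xi_i=\psi(Y_i,\eta_i^{(i)})-\mu^{(i)}\psi,\qquad W=n^{-1/2}\sum_i\xi_i,\qquad\sigma_n^2=\E W^2 .
\]
Suppose variables $\zeta_i$ and $\zeta_i^{(j)}$ have mean zero given all patients other than $i$, and $\zeta_i^{(j)}$ does not involve patient $j$. Then
\begin{equation}\label{eq:cov}
\E\zeta_i\zeta_j=\E(D_j\zeta_i\,D_i\zeta_j),\qquad i\ne j,
\end{equation}
because the three other terms in the expanded product have mean zero. This is the identity of \citet{kumar}, in the deletion form also used by \citet{pintelas}.

The next result allows a growing second derivative, as concordance requires.

\begin{proposition}\label{prop:stein}
Let $\psi$ be deterministic, with $\|\psi\|_\infty+\|\psi'\|_\infty\prec1$ and $\|\psi''\|_\infty\prec L$, where $1\le L\le n^{1/4}$. Then the following hold.
\begin{itemize}
\item[(a)] Both $\sqrt n(\widehat\mu-\mu)\psi$ and $\sqrt n(\widetilde\mu-\mu)\psi$ equal $W+\Op(Ln^{-1/2})$, and $\sigma_n\prec1$.
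\item[(b)] $\E|\widehat\sigma^2-\sigma_n^2|+\E|\widehat s^2-s_n^2|\prec Ln^{-1/4}$.
\item[(c)] If $p\le\gamma n$ for a fixed $\gamma$, then $\mathrm{opt}_n^2/\gamma-o(1)\le\sigma_n^2-s_n^2\le C\gamma\|\psi'\|_\infty^2+o(1)$.
\item[(d)] If $s_n\ge c$, then $\sup_x|\Prob(W/\sigma_n\le x)-\Phi(x)|\prec L^{1/2}n^{-1/8}$.
\end{itemize}
\end{proposition}

\begin{proof}
\step1{First and second differences}
Write $\psi_i'=\psi'(Y_i,\eta_i^{(i)})$. Apply Lemmas~\ref{lem:loo} and~\ref{lem:real} to the sample without $i$, which is independent of $X_i$. For distinct $i,j,k$, \eqref{eq:indep} gives $X_i^\top d_j^{(i)}\prec n^{-1/2}$ and $X_i^\top(d_j^{(i)}-d_j^{(ik)})\prec n^{-1}$. Taylor's formula then yields
\begin{equation}\label{eq:diff}
D_j\xi_i=\psi_i'X_i^\top d_j^{(i)}+\Op(L/n)\prec n^{-1/2},\qquad D_kD_j\xi_i\prec L/n .
\end{equation}
By \eqref{eq:cov}, we have $\sigma_n^2=\E(\Gamma_1+\Gamma_2)\prec1$, where
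\[
\Gamma_1=\frac1n\sum_i\xi_i^2,\qquad\Gamma_2=\frac1n\sum_{i\ne j}D_j\xi_i\,D_i\xi_j .
\]
The rest of (a) follows from Theorem~\ref{thm:scores} and Lemma~\ref{lem:real}.

Let $W^{(i)}=n^{-1/2}\sum_{j\ne i}\xi_j^{(i)}$, so that $\sqrt nD_iW=\xi_i+\sum_{j\ne i}D_i\xi_j$. Applying \eqref{eq:cov} with $\zeta_j=D_i\xi_j$, and then \eqref{eq:diff}, gives
\begin{equation}\label{eq:DW}
\E(D_iW)^2\prec L^2/n .
\end{equation}

\step2{The Stein identity}
Let $f$ satisfy $\|f'\|_\infty,\|f''\|_\infty\le2$. Since $\E\xi_if(W^{(i)})=0$, Taylor's formula and \eqref{eq:DW} give
\begin{align*}
\E Wf(W)&=n^{-1/2}\sum_i\E\{\xi_i\,D_iW\,f'(W)\}+\Op(L^2n^{-1/2})\\
&=\E\Bigl\{\Bigl(\Gamma_1+\Gamma_2+\frac1n\sum_j\vartheta_j\Bigr)f'(W)\Bigr\}+\Op(L^2n^{-1/2}),
\qquad\vartheta_j=\sum_{i\ne j}\xi_i^{(j)}D_i\xi_j .
\end{align*}
By \eqref{eq:diff} and \eqref{eq:rep}, $\vartheta_j=\psi_j'X_j^\top v_j+\Op(L)$, where
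\[
v_j=\sum_{i\ne j}\xi_i^{(j)}d_i^{(j)}=-G^{(j)}\sum_{i\ne j}\xi_i^{(j)}r_i^{(j)}X_i+\Op(1)\prec1 .
\]
The last bound uses the operator norm of $\bX$. As $v_j$ is independent of $X_j$, we get $\vartheta_j\prec L$. Moreover, $\vartheta_j$ has mean zero given all patients other than $j$. Thus
\[
|\E\vartheta_jf'(W)|=|\E\vartheta_j\{f'(W)-f'(W^{(j)})\}|\prec L^2n^{-1/2}
\]
by \eqref{eq:DW}. We conclude that
\begin{equation}\label{eq:stein}
\E Wf(W)-\E\{(\Gamma_1+\Gamma_2)f'(W)\}\prec L^2n^{-1/2}\le Ln^{-1/4}.
\end{equation}

\step3{Estimation of the reciprocal influences}
Let $\Xi$ and $\widehat\Xi$ be the matrices with zero diagonal and off-diagonal entries $D_j\xi_i$ and $-\psi_i'g_iK_{ij}r_j$. In the sample without $i$, the error in \eqref{eq:rep} is independent of $X_i$. Hence \eqref{eq:diff}, \eqref{eq:indep}, and \eqref{eq:small} give
\[
\Xi_{ij}=-\psi_i'r_j^{(i)}X_i^\top G^{(i)}X_j+\Op(L/n)=-\psi_i'r_jX_j^\top G^{(i)}X_i+\Op(L/n).
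\]
By \eqref{eq:rep}, $\|\bX(G^{(i)}X_i-g_iGX_i)\|\prec n^{-1/2}$. Thus $\|\Xi-\widehat\Xi\|_F\prec L$, while $\|\Xi\|_F\prec\sqrt n$. It follows that
\[
\Gamma_2=n^{-1}\tr\Xi^2=n^{-1}\tr\widehat\Xi^2+\Op(Ln^{-1/2}).
\]

Write $\mathcal Q(x,K)=n^{-1}\sum_{i\ne j}x_ix_jK_{ij}^2$. If $K,K'$ are symmetric with norms at most $C$, and $\|x\|_\infty+\|x'\|_\infty\prec1$, then
\begin{equation}\label{eq:Q}
\mathcal Q(x,K)-\mathcal Q(x',K')\prec n^{-1/2}(\|x-x'\|+\|K-K'\|_F),
\end{equation}
because $\sum_jK_{ij}^2\le C$. Now $n^{-1}\tr\widehat\Xi^2=\mathcal Q((g_ir_i\psi_i')_i,K)$. By Theorem~\ref{thm:scores} and Lemma~\ref{lem:real},
\begin{equation}\label{eq:plug}
\widehat\sigma^2-\widehat s^2=\Gamma_2+\Op(Ln^{-1/2}),\qquad\widehat s^2=\Gamma_1-W^2/n+\Op(L/n).
\end{equation}

\step4{Concentration of the variance}
Let $\check\eta_i=\eta_i+r_iK_{ii}=\eta_i^{(i)}+\Op(n^{-1/2})$. Up to $\Op(Ln^{-1/2})$, the variables $\Gamma_1$ and $\Gamma_2$ equal
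\[
\frac1n\sum_i\{\psi(Y_i,\check\eta_i)-\mu\psi\}^2\qquad\text{and}\qquad\mathcal Q\bigl((g_ir_i\psi'(Y_i,\check\eta_i))_i,K\bigr).
\]
The quantity $\mu\psi$ is $C\|\psi'\|_\infty$-Lipschitz in $\hb$. By Lemma~\ref{lem:conc}(b) and \eqref{eq:Q}, both displayed statistics differ by $\Op(Ln^{-1/4})$ between neighbors. Lemma~\ref{lem:conc}(a) therefore gives
\begin{equation}\label{eq:Gconc}
\Gamma_k-\E\Gamma_k\prec Ln^{-1/4},\qquad k=1,2.
\end{equation}
Also $\E\Gamma_1=\E\Var_{\mu^{(1)}}(\psi)=s_n^2+\Op(n^{-1/2})$. With \eqref{eq:plug}, this proves (b).

\step5{Sign and size of the correction}
Let $G_0=G^{(12)}$ and $\rho_1=\psi'(Y_1,X_1^\top\hb^{(12)})q_1^{(2)}$, and define $\rho_2$ symmetrically. By \eqref{eq:diff} and the first equality in \eqref{eq:rep},
\[
D_2\xi_1\,D_1\xi_2=\rho_1\rho_2(X_1^\top G_0X_2)^2+\Op(Ln^{-3/2}).
\]
Given $Z_3,\ldots,Z_n$, the pairs $(\rho_1,X_1)$ and $(\rho_2,X_2)$ are independent and identically distributed. With $\mathsf M=G_0^{1/2}\E(\rho_1X_1X_1^\top\mid Z_3,\ldots,Z_n)G_0^{1/2}$, we obtain
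\[
\sigma_n^2-s_n^2=n\E\|\mathsf M\|_F^2+\Op(Ln^{-1/2}).
\]
By \eqref{eq:rep} and \eqref{eq:small}, $q_1^{(2)}X_1^\top G_0X_1=\eta_1^{(1)}-\eta_1+\Op(n^{-1/2})$. Hence $\E\tr\mathsf M=\mathrm{opt}_n+\Op(Ln^{-1/2})$. The lower bound in (c) follows from $\|\mathsf M\|_F^2\ge(\tr\mathsf M)^2/p$ and Jensen's inequality.

For the upper bound, (A1) and the Cauchy--Schwarz inequality give $\E\|\mathsf M\|_F^2\le Cpn^{-2}\E\rho_1^2$. By Lemma~\ref{lem:apriori}, on an overwhelming event we have $|q_1^{(2)}|\le1+C\exp(X_1^\top\hb^{(12)})$ and $\|\hb^{(12)}\|\le C$. Thus $\E\rho_1^2\le C\|\psi'\|_\infty^2$.

\step6{Normal approximation}
If $s_n\ge c$, then $\sigma_n\ge c/2$ for large $n$ by (c). For a random variable $U$, the Wasserstein distance to $N(0,1)$ is at most the supremum of $|\E\{Uf(U)-f'(U)\}|$ over $\|f'\|_\infty,\|f''\|_\infty\le2$. The Kolmogorov distance is at most twice the square root of the Wasserstein distance \citep{cgs}. Part (d) now follows from \eqref{eq:stein} and \eqref{eq:Gconc}.
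\end{proof}

\subsection{Studentization and the Brier loss}

\begin{proof}[Proof of Theorem~\ref{thm:smooth} and Proposition~\ref{prop:inflation}]
Apply Proposition~\ref{prop:stein} with $L=1$. By (b) and Markov's inequality, $|\widehat\sigma/\sigma_n-1|\le n^{-1/8}$ except with probability $\Op(n^{-1/8})$. Parts (a) and (d) then give \eqref{eq:be}. The other claims are (b) and (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brier}]
On an overwhelming event, at least $cn$ events occur by time $t_*$, and so $\Lambda(t_*)\ge ce^{-2B_n}$. By Lemma~\ref{lem:conc}, $\widehat\theta-\theta_n\prec n^{-1/4}$ for a deterministic $\theta_n$. The derivatives of $\psi_\theta$ in $(\theta,\eta)$ of each fixed order are bounded. Proposition~\ref{prop:stein}(a) gives $\E|(\widetilde\mu-\mu)\partial_\theta\psi_\theta|\prec n^{-1/2}$, uniformly in $\theta$. On an overwhelming event,
\[
\sqrt n\,|(\widetilde\mu-\mu)(\psi_{\widehat\theta}-\psi_{\theta_n})|\le\sqrt n\int_{|\theta-\theta_n|\le n^{-1/4+\epsilon}}|(\widetilde\mu-\mu)\partial_\theta\psi_\theta|\,d\theta ,
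\]
and the right side has mean $\Op(n^{-1/4+\epsilon})$. Replacing $\widehat\theta$ by $\theta_n$ changes $\Var_\mu(\psi_\theta)$ and, by \eqref{eq:Q}, $\widehat\sigma^2$ by $\Op(n^{-1/4})$. Apply Theorem~\ref{thm:smooth} to $\psi_{\theta_n}$, and use Markov's inequality at level $n^{-1/8}$.
\end{proof}

\section{Normal approximation for concordance}\label{S:conc}

We now also assume (A3).

\subsection{Density of the score}

For a fixed $\beta$ with $\Pi_V\beta\ne0$, let $v(\beta)=\Pi_V\beta/\|\Pi_V\beta\|^2$. Translating $X$ by $tv(\beta)$ adds $t$ to the score. Hence (A3) gives
\begin{equation}\label{eq:density}
\Prob(s<X^\top\beta\le s+t)\le Mt\|v(\beta)\|,\qquad s\in\R,\ t>0 .
\end{equation}

\begin{lemma}\label{lem:signal}
We have $1/\|\Pi_V\hb\|\prec1$, and the same holds for $\hb^{(i)}$ and $\hb^{(ij)}$. In case (ii) of (A3), the event $\{\|\Pi_V\hb\|\ge1/(2M)\}$ is overwhelming.
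\end{lemma}

\begin{proof}
Case (ii) follows from Lemma~\ref{lem:conc}, and \eqref{eq:small} handles the deleted fits. In case (i), by Lemma~\ref{lem:conc} it suffices to show that $\|\Pi_V\hb\|\ge e^{-CB_n}$ with probability at least $1/n$.

\step1{Conditional variances}
Let $X^\perp=X-\Pi_VX$. For a unit $e\in V$, let $m_e$ and $v_e^2$ be the conditional mean and variance of $e^\top X$ given $(X^\perp,Y)$. Put $\theta=1/(4M^2)$ and $P_e=\Prob(v_e\le\theta/8)$. By Chebyshev's inequality, the event $\{v_e\le\theta/8,\ |e^\top X-m_e|<\theta/2\}$ has probability at least $15P_e/16$. After $X$ is translated by $\theta e$, it has probability at most $P_e/16$. Thus $7P_e/8\le M\theta$ and $P_e\le1/(2M)$. By (A2), $\E(\ind\{T\ge\tau\}v_e^2)\ge c$.

\step2{The fit without the directions in $V$}
Let $\beta^\perp$ and $q^\perp$ be the fit and residuals based on $(X_i^\perp,Y_i)$, to which Lemma~\ref{lem:apriori} applies. Then $\zeta=\nabla F(\beta^\perp)=\sum_iq_i^\perp\Pi_VX_i$. On an overwhelming event, $\|\zeta\|\le Ce^{2B_n}n$, and $q_i^\perp\ge ce^{-4B_n}$ whenever $T_i\ge\tau$. Condition on all $(X_i^\perp,Y_i)$, and sum the conditional variances of $e^\top\zeta$ over an orthonormal basis of $V$. Step~1 gives $\E\|\zeta\|^2\ge ce^{-8B_n}n^2$. Therefore $\|\zeta\|\ge ce^{-4B_n}n$ with probability at least $ce^{-12B_n}\ge2/n$.

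On an overwhelming event, all scores are at most $2B_n$ on the segment from $\beta^\perp$ to $\hb$. There $\nabla^2F(\beta)\preceq\sum_jw_j(\beta)X_jX_j^\top+n\lambda I\preceq Ce^{2B_n}nI$. Combining this with strong convexity gives
\[
\frac{\|\zeta\|^2}{Ce^{4B_n}n}\le n\lambda\|\hb-\beta^\perp\|^2\le\zeta^\top(\beta^\perp-\hb)\le\|\zeta\|\,\|\Pi_V\hb\| ,
\]
which is the required bound.
\end{proof}

\subsection{Increments of the leave-one-out empirical process}

Let $\nu=\widehat\mu-\mu$. For a deterministic vector-valued function $A(y)$, define
\[
Q_A(s)=\nu[A(y)\ind\{\eta\le s\}],\qquad \nabla_tQ(s)=Q(s+t)-Q(s).
\]

\begin{lemma}\label{lem:incr}
Suppose $\|A\|\le1$. Uniformly in the dimension of $A$ and in $|t|\le2h$,
\[
\E\int_{|s|\le\log n}\|Q_A(s)\|^2ds\prec\frac1n,\qquad
\E\int_\R\|\nabla_tQ_A(s)\|^2ds\prec\frac{|t|+n^{-1}}n .
\]
\end{lemma}

\begin{proof}
\step1{Crossings of a threshold}
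Take a base sample of $n-1$ or $n-2$ patients. Let $b$ be its fit, and let $b[z]$ be the fit after a patient $z$ is added. For distinct patients $Z_i,Z_k$ outside the base sample, put
\[
\varepsilon_{ik}=X_i^\top(b[Z_k]-b),\qquad
f_{ik}(s)=A(Y_i)\bigl[\ind\{X_i^\top b+\varepsilon_{ik}\le s\}-\ind\{X_i^\top b\le s\}\bigr].
\]
By \eqref{eq:indep} and \eqref{eq:small}, $\varepsilon_{ik}\prec n^{-1/2}$. Consider indices with $i\ne j$, $k\ne i$, and $l\ne j$. Other coincidences are allowed, and patients with distinct indices are independent. Define
\[
J(t)=\E\int\langle f_{ik}(s),f_{jl}(s+t)\rangle\,ds
=\E\bigl[\langle A(Y_i),A(Y_j)\rangle\,\Theta(X_j^\top b-t-X_i^\top b,\varepsilon_{ik},\varepsilon_{jl})\bigr],
\]
where $\Theta(u,\varepsilon,\varepsilon')=\int\chi(s,\varepsilon)\chi(s-u,\varepsilon')\,ds$ and $\chi(s,\varepsilon)=\ind\{s\ge\varepsilon\}-\ind\{s\ge0\}$. The function $\Theta$ is the signed length of the overlap of two intervals. It is 1-Lipschitz in each of $\varepsilon$ and $\varepsilon'$, is at most $|\varepsilon|$ in absolute value, and vanishes when $|u|>|\varepsilon|+|\varepsilon'|$.

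Fix a small $\epsilon>0$, and let $\delta=n^{-1/2+\epsilon}$ and $v=v(b)$. By Lemma~\ref{lem:signal}, we may restrict the base sample to the overwhelming event $\|v\|\le n^\epsilon$, on which $\|tv\|\le1$. Restrictions to overwhelming events change the expectations below by $O(n^{-2})$. Given the base sample, \eqref{eq:density} yields
\begin{equation}\label{eq:local}
\sup_u\Prob(|X_i^\top b-u|\le2\delta)\le4Mn^\epsilon\delta .
\end{equation}
Since $Z_i$ and $Z_j$ are independent, it follows that
\begin{equation}\label{eq:abs}
\E\int\|f_{ik}(s)\|\,\|f_{jl}(s)\|\,ds\prec n^{-1}.
\end{equation}

\step2{Translation of one patient}
We claim that
\begin{equation}\label{eq:J}
J(t)-J(0)\prec(|t|+n^{-1})/n .
\end{equation}
Let $Z_j^t=(X_j-tv,Y_j)$, whose base score is $X_j^\top b-t$. Let $\varepsilon_{ik}^t$ and $\varepsilon_{jl}^t$ be computed with $Z_j^t$ in place of $Z_j$. Then
\[
\varepsilon_{jl}^t-\varepsilon_{jl}=-tv^\top(b[Z_l]-b)\prec|t|n^{-1/2}.
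\]
If $k\ne j$, then $\varepsilon_{ik}^t=\varepsilon_{ik}$. If $k=j$, hold the coefficients at $b[Z_j]$ and translate $X_j$. The score and residual of patient $j$ change by $\Op(|t|)$, and by \eqref{eq:risk} each other residual changes by $\Op(|t|/n)$. The gradient thus changes by $\Op(|t|\sqrt n)$, so $b[Z_j^t]-b[Z_j]\prec|t|n^{-1/2}$. This vector is independent of $X_i$. In both cases, $\varepsilon_{ik}^t-\varepsilon_{ik}\prec|t|n^{-1/2}$.

Let $J^*(t)$ be $J(t)$ with $\varepsilon_{ik}^t,\varepsilon_{jl}^t$ in place of $\varepsilon_{ik},\varepsilon_{jl}$. On an overwhelming event, all four of these variables are at most $\delta$ in absolute value. The two integrands then differ by $\Op(|t|n^{-1/2})$, and both vanish unless $|X_j^\top b-t-X_i^\top b|\le2\delta$. By \eqref{eq:local}, $J(t)-J^*(t)$ satisfies the bound in \eqref{eq:J}.

Next, $J^*(t)$ is exactly $J(0)$ with $Z_j$ replaced by $Z_j^t$. In both expectations, insert the indicator that the last two arguments of $\Theta$ are at most $\delta$ in absolute value. Given the base sample, the two expectations become $\E\Psi(Z_j^t)$ and $\E\Psi(Z_j)$ for one function $\Psi$, obtained by integrating out the other patients. By \eqref{eq:local}, $\sup_z|\Psi(z)|\le4Mn^\epsilon\delta^2$. By (A3), the two expectations differ by at most $2M\|tv\|\sup|\Psi|\le C|t|n^{-1+4\epsilon}$. Since $\epsilon$ is arbitrary, \eqref{eq:J} follows.

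\step3{Second moments}
Let $\phi_s(y,\eta)=A(y)\ind\{\eta\le s\}$. We have $Q_A=n^{-1}\sum_i\zeta_i+n^{-1}\sum_i\upsilon_i$, where
\[
\zeta_i(s)=\phi_s(Y_i,\eta_i^{(i)})-\mu^{(i)}\phi_s,\qquad\upsilon_i(s)=(\mu^{(i)}-\mu)\phi_s .
\]
Let $Z_{1'}$ and $Z_{2'}$ be new patients. With base sample $Z_3,\ldots,Z_n$,
\[
D_2\zeta_1=\E(f_{12}-f_{1'2}\mid\cD),\qquad D_1\zeta_2=\E(f_{21}-f_{2'1}\mid\cD).
\]
By \eqref{eq:cov},
\[
\E\int\Bigl\|\frac1n\sum_i\nabla_t\zeta_i\Bigr\|^2ds\le\frac{|t|}n+\Bigl|\E\int\langle\nabla_tD_2\zeta_1,\nabla_tD_1\zeta_2\rangle\,ds\Bigr| .
\]
The last expectation is a signed sum of four terms of the form
\[
\E\int\langle\nabla_tf_{ik},\nabla_tf_{jl}\rangle\,ds=2J(0)-J(t)-J(-t),
\]
each controlled by \eqref{eq:J}. With base sample $Z_2,\ldots,Z_n$, we have $\upsilon_1=-\E(f_{1'1}\mid\cD)$. Thus $\E\int\|\nabla_t\upsilon_1\|^2ds$ is one such term, with $(i,k,j,l)=(1',1,2',1)$. Convexity of the squared norm handles the average of the $\upsilon_i$. This proves the second bound of the lemma. The first follows from the same decomposition, with \eqref{eq:abs} in place of \eqref{eq:J} and diagonal term at most $Cn^{-1}\log n$.
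\end{proof}

\subsection{Linearization and studentization}

Write $U=O_*(b_n)$ if, for each $\epsilon>0$, there is $c_\epsilon>0$ such that $\Prob(\|U\|>n^\epsilon b_n)\le n^{-c_\epsilon}$ for large $n$. This relation is preserved by finite sums and products. It is implied by $U\prec b_n$, and by $\E\|U\|^k\prec b_n^k$ for $k=1$ or $2$. Let $\|\cdot\|_2$ be the norm of $L^2(\R)$, and put
\[
t_0=n^{-2/3},\qquad\varrho_n=n^{-1/2}h^{-3}.
\]
Because $a<1/6$, the sequence $\varrho_n$ is a negative power of $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step1{Factorization of the time ordering}
Let $N$ be a power of two in $[n^4,2n^4)$, and let $u(t)=\Prob(T<t)+\frac12\Prob(T=t)$. Assign the time $t$ to the bin $k(t)=\min\{\lfloor Nu(t)\rfloor,N-1\}$. For $t<t'$, we have $\Prob(t\le T\le t')\le2\{u(t')-u(t)\}$. Hence each bin is a single point or has probability at most $2/N$.

Replace $\ind\{t<t'\}$ in $\kappa$ by $\ind\{k(t)<k(t')\}$. Except with probability $2n^2/N$, no $\kappa_{ij}$ changes. The quantities $\pi$, $\cC_{\rm ext}$, and $\psi_0$ change by $O(1/N)$. Now $k<k'$ exactly when some dyadic block of $\{0,\ldots,N-1\}$ has $k$ in its left half and $k'$ in its right half. This block is unique, and each bin lies in $\log_2N$ blocks of size at least two. We may therefore assume that
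\[
\kappa(y,y')=\langle A_1(y),A_2(y')\rangle,\qquad\|A_1\|^2+\|A_2\|^2\le C\log n .
\]

For $t>0$, let $H_t=H*\varphi_t$, and let $H_0=H$. For signed measures $m,m'$, define
\[
\mathcal N_t(m,m')=\iint\kappa(y,y')H_t(\eta-\eta')\,dm(y,\eta)\,dm'(y',\eta').
\]
Then $\widehat\pi\widehat\cC=\mathcal N_0(\widetilde\mu,\widetilde\mu)$ and $\pi\cC_{\rm ext}=\mathcal N_0(\mu,\mu)$. Let $m_A$ be the vector measure on $\R$ that is the score marginal of $A(y)\,dm$. For $t>0$, we have $H_t(\eta-\eta')=\int\varphi_t(s-\eta)\ind\{\eta'\le s\}\,ds$, so
\begin{equation}\label{eq:pair}
\mathcal N_t(m,\nu)=\int\langle(\varphi_t*m_{A_1})(s),Q_{A_2}(s)\rangle\,ds .
\end{equation}
Since $H_t(u)=1-H_t(-u)$, the quantity $\langle\nu A_1,mA_2\rangle-\mathcal N_t(\nu,m)$ has the same form with $A_1$ and $A_2$ exchanged.

\step2{Bounds for the smoothed measures}
Let $A\in\{A_1,A_2\}$ and $t\in\{t_0,h\}$. We have $\varphi_t*\nu_A=\varphi_t'*Q_A$. The kernels $\varphi_t'$ and $\varphi_{t_0}-\varphi_h$ integrate to zero, so their convolutions with $Q_A$ are weighted integrals of increments $\nabla_uQ_A$. Lemma~\ref{lem:incr} and Minkowski's inequality give
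\begin{equation}\label{eq:L2}
\|\varphi_t*\nu_A\|_2=O_*\{(nt)^{-1/2}\},\qquad\|(\varphi_{t_0}-\varphi_h)*Q_A\|_2=O_*\{(h/n)^{1/2}\}.
\end{equation}
Lemma~\ref{lem:real}, applied to the $L^2(\R)$-valued function $A(y)\varphi_h(\cdot-\eta)$, gives
\begin{equation}\label{eq:mubar}
\|\varphi_h*(\mu-\bar\mu)_A\|_2=O_*(n^{-1/2}h^{-5/2}).
\end{equation}
The same arguments bound the derivatives of $\varphi_h*\nu_A$ and $\varphi_h*(\mu-\bar\mu)_A$, with an extra factor $1/h$. By (A1) and Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:tail}
(\widehat\mu+\mu+\bar\mu)\{|\eta|>\log n-1\}\prec n^{-2}.
\end{equation}
Use $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$, then integrate over $|s|\le\log n$ and apply \eqref{eq:tail}. For $m\in\{\nu,\mu-\bar\mu\}$, this gives
\begin{equation}\label{eq:sup}
\sup_s\|(\varphi_h*m_A)(s)\|+\sup_s\|(H_h*m_A)(s)\|=O_*(\varrho_n).
\end{equation}
Also $(\mu-\bar\mu)A=0$, and $\nu A=O_*(n^{-1/2})$ because it is a centered average of independent vectors. Finally, by \eqref{eq:density} and Lemma~\ref{lem:signal}, the score density under $\mu$ has supremum $\Op(1)$. Hence the density of $\mu_A$ has $L^2$ norm $\Op(1)$.

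\step3{Nearly tied pairs}
Let $t\in\{t_0,h\}$. By Theorem~\ref{thm:scores}, on an overwhelming event,
\[
|H_{ij}-H_t(\eta_i^{(i)}-\eta_j^{(j)})|\le\ind\{|\eta_i^{(i)}-\eta_j^{(j)}|\le t\}\quad\text{for all }i,j.
\]
The average of the right side over $(i,j)$ is at most $t^{-1}\int\widehat\mu\{s<\eta\le s+2t\}^2ds$. Write $\widehat\mu=\mu+\nu$, and use the density bound and Lemma~\ref{lem:incr} with $A=1$. We get
\begin{equation}\label{eq:ties}
\frac1{n^2}\sum_{i,j}|H_{ij}-H_t(\eta_i^{(i)}-\eta_j^{(j)})|=O_*(t).
\end{equation}
The density bound also gives $\mathcal N_0(\mu,\mu)-\mathcal N_t(\mu,\mu)\prec t$. Therefore
\[
\widehat\pi\widehat\cC-\pi\cC_{\rm ext}=\mathcal N_{t_0}(\mu,\nu)+\mathcal N_{t_0}(\nu,\mu)+\mathcal N_{t_0}(\nu,\nu)+O_*(n^{-2/3}).
\]

\step4{Linearization}
Apply the Cauchy--Schwarz inequality to \eqref{eq:pair}. When $m$ is $\nu$ or $\mu-\bar\mu$, \eqref{eq:tail} lets us restrict the integral to $|s|\le\log n$. Lemma~\ref{lem:incr}, \eqref{eq:L2}, and \eqref{eq:mubar} give
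\[
\mathcal N_{t_0}(\nu,\nu)=O_*(n^{-1}t_0^{-1/2})=O_*(n^{-2/3}),\qquad
\mathcal N_h(\mu-\bar\mu,\nu)=O_*(n^{-1/2}\varrho_n).
\]
When $m=\mu$, we move the convolution onto $Q_{A_2}$ and use the density of $\mu_{A_1}$. By \eqref{eq:L2},
\[
\mathcal N_{t_0}(\mu,\nu)-\mathcal N_h(\mu,\nu)=O_*\{(h/n)^{1/2}\}.
\]
The last two bounds also hold with the arguments reversed, by the remark after \eqref{eq:pair}. Since $n^{-1/6}\le\sqrt h$,
\begin{equation}\label{eq:lin}
\widehat\pi\widehat\cC-\pi\cC_{\rm ext}=\mathcal N_h(\bar\mu,\nu)+\mathcal N_h(\nu,\bar\mu)+O_*\{n^{-1/2}(\sqrt h+\varrho_n)\}.
\end{equation}

Let $\bar\cC=\mathcal N_h(\bar\mu,\bar\mu)/\pi$, and define the deterministic function
\begin{equation}\label{eq:psi}
\psi(y,\eta)=\frac1\pi\int\bigl[\kappa(y,y')\{H_h(\eta-\eta')-\bar\cC\}+\kappa(y',y)\{H_h(\eta'-\eta)-\bar\cC\}\bigr]\,d\bar\mu(y',\eta').
\end{equation}
By the density bound and \eqref{eq:sup},
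\begin{equation}\label{eq:close}
|\cC_{\rm ext}-\bar\cC|+\|\psi-\psi_0\|_\infty=O_*(h+\varrho_n).
\end{equation}
We also have
\[
\widehat\pi-\pi=\langle\nu A_1,\bar\mu A_2\rangle+\langle\bar\mu A_1,\nu A_2\rangle+O_*(n^{-1})=O_*(n^{-1/2}).
\]
Subtracting $\cC_{\rm ext}(\widehat\pi-\pi)$ from \eqref{eq:lin} and dividing by $\widehat\pi$ gives
\begin{equation}\label{eq:equiv}
\sqrt n(\widehat\cC-\cC_{\rm ext})=(\pi/\widehat\pi)\sqrt n\,\nu\psi+O_*(\sqrt h+\varrho_n).
\end{equation}

\step5{Normal approximation}
The function $\psi$ is bounded by $C$. Averaging the density bound over $\cD$ gives $\|\psi'\|_\infty\prec1$ and $\|\psi''\|_\infty\prec1/h$. In case (ii) of (A3), it gives $\|\psi'\|_\infty\le C$. Thus Proposition~\ref{prop:stein} applies with $L=1/h\le n^{1/6}$. By \eqref{eq:close} and boundedness, $\E\Var_\mu(\psi)=s_{\cC,n}^2+o(1)\ge c$. With $W$ and $\sigma_n$ defined from this $\psi$, \eqref{eq:equiv} and the proposition yield
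\[
\sqrt n(\widehat\cC-\cC_{\rm ext})=W+O_*(\sqrt h+\varrho_n),\qquad
\sup_x|\Prob(W/\sigma_n\le x)-\Phi(x)|\prec n^{-1/24},\qquad\sigma_n\ge c .
\]

\step6{The variance estimate}
By Theorem~\ref{thm:scores}, replacing $\te_j$ by $\eta_j^{(j)}$ inside $H_h$ or $\varphi_h$ costs $\Op(n^{-1}h^{-2})$. Apply \eqref{eq:sup} to $\widehat\mu-\bar\mu=\nu+(\mu-\bar\mu)$, and use \eqref{eq:ties} with $t=h$. Since $\widehat\cC-\bar\cC=O_*(h+\varrho_n)$, we obtain
\[
\max_i|\widehat\psi_i'-\psi'(Y_i,\te_i)|=O_*(\varrho_n),\qquad
\frac1n\sum_i|\widehat\psi_i-\psi(Y_i,\te_i)|=O_*(h+\varrho_n).
\]
The $\widehat\psi_i$ sum to zero and are bounded by $C/\widehat\pi$. By \eqref{eq:Q}, $\widehat\sigma_\cC^2$ differs from the estimator \eqref{eq:var} for this $\psi$ by $O_*(h+\varrho_n)$. Proposition~\ref{prop:stein}(b) then gives
\[
\widehat\sigma_\cC^2-\sigma_n^2=O_*(h+\varrho_n+n^{-1/12}).
\]
Every error in Steps~5 and~6 is at most a negative power of $n$, outside an event whose probability is at most a negative power of $n$. Both assertions of the theorem follow.
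\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Airola et~al.(2011)]{airola} A.~Airola, T.~Pahikkala, W.~Waegeman, B.~De~Baets, and T.~Salakoski. An experimental comparison of cross-validation techniques for estimating the area under the ROC curve. \emph{Comput. Statist. Data Anal.}, 55:1828--1844, 2011.
\bibitem[Austern and Zhou(2020)]{austern} M.~Austern and W.~Zhou. Asymptotics of cross-validation. arXiv:2001.11111, 2020.
\bibitem[Bates et~al.(2024)]{bates} S.~Bates, T.~Hastie, and R.~Tibshirani. Cross-validation: what does it estimate and how well does it do it? \emph{J. Amer. Statist. Assoc.}, 119:1434--1445, 2024.
\bibitem[Bayle et~al.(2020)]{bayle} P.~Bayle, A.~Bayle, L.~Janson, and L.~Mackey. Cross-validation confidence intervals for test error. In \emph{Advances in Neural Information Processing Systems 33}, 2020.
\bibitem[Chen et~al.(2011)]{cgs} L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
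\bibitem[Cox(1972)]{cox} D.~R. Cox. Regression models and life-tables. \emph{J. R. Stat. Soc. B}, 34:187--220, 1972.
\bibitem[Dai and Breheny(2024)]{dai} B.~Dai and P.~Breheny. Cross-validation approaches for penalized Cox regression. \emph{Stat. Methods Med. Res.}, 33:702--715, 2024.
\bibitem[El~Karoui(2018)]{elkaroui} N.~El~Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probab. Theory Related Fields}, 170:95--175, 2018.
\bibitem[Erd\H{o}s et~al.(2013)]{eky} L.~Erd\H{o}s, A.~Knowles, and H.-T. Yau. Averaging fluctuations in resolvents of random band matrices. \emph{Ann. Henri Poincar\'e}, 14:1837--1926, 2013.
\bibitem[Giordano et~al.(2019)]{giordano} R.~Giordano, M.~I. Jordan, and T.~Broderick. A higher-order Swiss army infinitesimal jackknife. arXiv:1907.12116, 2019.
\bibitem[Graf et~al.(1999)]{graf} E.~Graf, C.~Schmoor, W.~Sauerbrei, and M.~Schumacher. Assessment and comparison of prognostic classification schemes for survival data. \emph{Stat. Med.}, 18:2529--2545, 1999.
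\bibitem[Harrell et~al.(1996)]{harrell} F.~E. Harrell, K.~L. Lee, and D.~B. Mark. Multivariable prognostic models: issues in developing models, evaluating assumptions and adequacy, and measuring and reducing errors. \emph{Stat. Med.}, 15:361--387, 1996.
\bibitem[Kumar et~al.(2013)]{kumar} R.~Kumar, D.~Lokshtanov, S.~Vassilvitskii, and A.~Vattani. Near-optimal bounds for cross-validation via loss stability. In \emph{Proceedings of the 30th International Conference on Machine Learning}, 2013.
\bibitem[Last et~al.(2022)]{last} G.~Last, I.~Molchanov, and M.~Schulte. Normal approximation of Kabanov--Skorohod integrals on Poisson spaces. arXiv:2211.02009, 2022.
\bibitem[Massa and Coolen(2024)]{massa} E.~Massa and A.~C.~C. Coolen. Observable asymptotics of regularized Cox regression models with standard Gaussian designs: a statistical mechanics approach. arXiv:2405.13690, 2024.
\bibitem[McDiarmid(1989)]{mcd} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.
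\bibitem[Meijer and Goeman(2013)]{meijer} R.~J. Meijer and J.~J. Goeman. Efficient approximate $k$-fold and leave-one-out cross-validation for ridge regression. \emph{Biom. J.}, 55:141--155, 2013.
\bibitem[Park and Lee(2026)]{park} S.~Park and E.~R. Lee. Single-fit inference for the realized prediction error of a logistic model with many predictors. arXiv:2611.25395, 2026.
\bibitem[Pintelas(2026)]{pintelas} E.~Pintelas. The variance of cross-validation in the proportional regime: exact laws and critical learners. arXiv:2612.41595, 2026.
\bibitem[Rahnama~Rad and Maleki(2020)]{rad} K.~Rahnama~Rad and A.~Maleki. A scalable estimate of the out-of-sample prediction error via approximate leave-one-out cross-validation. \emph{J. R. Stat. Soc. B}, 82:965--996, 2020.
\bibitem[Sun and Tibshirani(2022)]{sun} M.~W. Sun and R.~Tibshirani. Confidence intervals for the Cox model test error from cross-validation. arXiv:2201.10770, 2022.
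\bibitem[Sur and Cand\`es(2019)]{sur} P.~Sur and E.~J. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{Proc. Natl. Acad. Sci. USA}, 116:14516--14525, 2019.
\bibitem[Uno et~al.(2011)]{uno} H.~Uno, T.~Cai, M.~J. Pencina, R.~B. D'Agostino, and L.~J. Wei. On the C-statistics for evaluating overall adequacy of risk prediction procedures with censored survival data. \emph{Stat. Med.}, 30:1105--1117, 2011.
\bibitem[Verweij and van~Houwelingen(1993)]{verweij} P.~J.~M. Verweij and H.~C. van~Houwelingen. Cross-validation in survival analysis. \emph{Stat. Med.}, 12:2305--2314, 1993.
\bibitem[Wilson et~al.(2020)]{wilson} A.~Wilson, M.~Kasy, and L.~Mackey. Approximate cross-validation: guarantees for model assessment and selection. arXiv:2003.00617, 2020.
\bibitem[Zou et~al.(2025)]{zou} H.~Zou, A.~Auddy, Y.~Kwon, K.~Rahnama~Rad, and A.~Maleki. Certified data removal under high-dimensional settings. arXiv:2505.07640, 2025.
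\end{thebibliography}

\end{document}
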